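\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A Short Proof of the Inverse Function Theorem for Noncommutative
Functions on Operator Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Mancuso's global inverse function theorem
for noncommutative functions on domains in $B(\ch)^d$. One intertwining with the
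backward shift writes down the Taylor series of such a function. One commutator
identity then shows both that the inverse exists and that it is noncommutative.
The implicit function theorem follows. In a separate argument, we use
Voiculescu's theorem to remove the strong continuity hypothesis from Mancuso's
results on injective functions.
\end{abstract}

\section*{INTRODUCTION}

A polynomial $p$ in noncommuting variables preserves intertwinings: if $Lx=yL$,
then $Lp(x)=p(y)L$. Noncommutative function theory studies general functions with
this property. It goes back to J.~L. Taylor \cite{taylor}, and its matricial form
is developed in the book of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{book}. For
functions of matrices, Pascoe \cite{pascoe} proved that an everywhere injective
derivative forces global injectivity. Further inverse and implicit function
theorems are due to Agler and McCarthy \cite{amif} and to Abduvalieva and
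Kaliuzhnyi-Verbovetskyi \cite{akv}.

For functions of operators on an infinite dimensional Hilbert space, studied in
\cite{amop,mancuso,augat}, an injective derivative need not be invertible.
Mancuso \cite{mancuso} found a condition under which invertibility of the
derivative at one point of a connected domain still gives a global noncommutative
inverse. His proof is the only one we know of, and most of its length goes to two
tasks. The first is to show that $f$ is $C^1$. He proves continuity and
G\^ateaux differentiability in turn, invokes a theorem of infinite dimensional
holomorphy, shows that the derivative and the Hessian are noncommutative functions
on larger domains, and integrates the Hessian. The second is to invert $f$. This
takes a block formula for the derivative, a $4\times4$ block computation for
injectivity, and another block computation to see that $f^{-1}$ is noncommutative.

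In this note, each task is done by one identity. The first is
\[
f(x+th)=\sum_{n=0}^\infty t^n\, f(x\otimes 1+h\otimes S^*)_{0n},
\]
where $S^*$ is the backward shift. It exhibits all the Taylor coefficients as
entries of one bounded block matrix, so regularity reduces to summing a geometric
series. No prior knowledge of continuity is needed. The second is
\[
Df(z)[Tz-zT]=Tf(z)-f(z)T.
\]
When the derivative is injective, it shows that $Lf(x)=f(y)L$ implies $Lx=yL$.
The case $L=1$ is the injectivity of $f$, and the general case says that $f^{-1}$
is noncommutative. Beyond these identities, the proof uses only the Neumann series
and the local inverse function theorem of calculus.

Several ingredients come from earlier work. Finite bidiagonal matrices are the
usual source of Taylor coefficients in this subject \cite{taylor,book,augat}, and
the column that we pair with the infinite one is the one-variable form of
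Popescu's Poisson kernel \cite{popescu}, up to normalization. That the functions
in question are holomorphic is known \cite{amop}, \cite[Section 16.1]{amy}, though
we do not use this. The commutator identity is a form of the first order
difference formula of \cite[Chapter 2]{book}; compare also \cite[Section 2]{ptd}.
Testing the derivative at a direct sum on an off-diagonal direction is Pascoe's
idea \cite{pascoe}. From \cite{mancuso} we keep three short arguments, all written
out below: the proof of local boundedness, the connectedness argument, and the
choice of exhaustion for the image.

\section{PRELIMINARIES}\label{sec:prelim}

Let $\ch$ be a separable, infinite dimensional complex Hilbert space, and let
$\ch^{(l)}$ be the direct sum of $l$ copies of it, $1\le l\le\infty$. A tuple
$x=(x^1,\dots,x^d)\in B(\ch)^d$ has norm $\max_i\|x^i\|$. Direct sums, block
matrices, and products with a single operator are formed coordinate by coordinate.
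All topological terms refer to the norm. The following definitions are those of
\cite{mancuso}.

\begin{definition}\label{ncd}
An \emph{NC domain} is a union $\om=\bigcup_{k\ge1}\om_k$ of bounded subsets of
$B(\ch)^d$ such that, for each $k$,
\begin{enumerate}
\item[(i)] $\om_k\subset\inte\om_{k+1}$;
\item[(ii)] $u^*\om_ku\subset\om_k$ for every unitary $u\in B(\ch)$;
\item[(iii)] for every sequence $(x_n)$ in $\om_k$ of length $l\le\infty$, some
unitary $u:\ch\to\ch^{(l)}$ satisfies $u^*(\bigoplus_n x_n)u\in\om_k$.
\end{enumerate}
We call $(\om_k)$ an \emph{exhaustion} of $\om$.
\end{definition}

By (i), $\om$ is open. By (ii), every unitary $u:\ch\to\ch^{(l)}$ works in (iii).

\begin{definition}\label{ncf}
A map $f:\om\to B(\ch)^r$ on an NC domain is an \emph{NC function} if
\[
f\big(s^{-1}(x\oplus y)s\big)=s^{-1}\big(f(x)\oplus f(y)\big)s
\]
for all $x,y\in\om$ and all bounded invertible $s:\ch\to\ch^{(2)}$ with
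$s^{-1}(x\oplus y)s\in\om$.
\end{definition}

A linear map $\Lambda$ is \emph{bounded below} if $\|\Lambda h\|\ge c\|h\|$ for
some $c>0$ and all $h$.

\begin{definition}\label{ncbb}
A map $\Psi:\om\to B(B(\ch)^r)$ has the \emph{NC bounded below property} if
$\Psi(z)$ is bounded below at every $z\in\om$ of the form
$z=u^*(\bigoplus_{n=1}^\infty x_n)u$, where $u:\ch\to\ch^{(\infty)}$ is unitary
and $(x_n)$ is a bounded sequence in $\om$ with each $\Psi(x_n)$ bounded below.
\end{definition}

\section{MAIN RESULTS}\label{sec:main}

No regularity is assumed of an NC function. Proposition \ref{smooth} shows that
its Fr\'echet derivative $Df(x)$ always exists. Our goal is a short proof of the
following theorem, which combines Theorems 2.1 and 2.2 of \cite{mancuso}. (We use
the numbering of the arXiv version.)

\begin{theorem}[Inverse Function Theorem]\label{inverse}
Let $\om\subset B(\ch)^d$ be a connected NC domain and $f:\om\to B(\ch)^d$ an NC
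function. Assume that $Df$ has the NC bounded below property and that $Df(a)$ is
invertible for some $a\in\om$. Then $Df(x)$ is invertible for all $x\in\om$, the
map $f$ is injective, $f(\om)$ is an NC domain, and $f^{-1}:f(\om)\to\om$ is an NC
function.
\end{theorem}

The implicit function theorem \cite[Theorem 2.3]{mancuso} follows in the usual
way.

\begin{theorem}[Implicit Function Theorem]\label{implicit}
Let $\om\subset B(\ch)^d$ be a connected NC domain and $f:\om\to B(\ch)^r$ an NC
function, $1\le r<d$. Put $\Psi(x)[w]=Df(x)[(0,w)]$ for $w\in B(\ch)^r$. Assume
that $\Psi$ has the NC bounded below property and is invertible at some point.
Then the projection $V$ of $f^{-1}(0)$ to the first $d-r$ coordinates is an NC
domain, and $f^{-1}(0)$ is the graph of an NC function $\phi:V\to B(\ch)^r$.
\end{theorem}

We also strengthen the two remaining main results of \cite{mancuso}. This
supplement relies on a theorem of Voiculescu, and it plays no part in the proofs
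of Theorems \ref{inverse} and \ref{implicit}.

\begin{theorem}\label{below}
For an NC function $f:\om\subset B(\ch)^d\to B(\ch)^r$, the following are
equivalent:
\begin{enumerate}
\item[\rm(i)] $f$ is injective;
\item[\rm(ii)] $Df(x)$ is injective for all $x\in\om$;
\item[\rm(iii)] $Df(x)$ is bounded below for all $x\in\om$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{inverse} hold for every injective NC function
$f:\om\to B(\ch)^d$ on a connected NC domain $\om\subset B(\ch)^d$ whose
derivative is surjective at some point.
\end{corollary}

The equivalence of (i) and (ii) is \cite[Theorem 3.4]{mancuso}. The implication
from (ii) to (iii) and the corollary are proved in
\cite[Theorem 2.4 and Corollary 2.5]{mancuso} under extra hypotheses, which
include that each $\om_k$ is closed and each $f|_{\om_k}$ is continuous in the
strong operator topology. Augat and McCarthy \cite{augat} showed that such
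continuity is automatic on balanced domains. Here the domain is arbitrary.

\section{FOUNDATIONAL PROPERTIES}\label{sec:found}

We start with a standard lemma; see \cite{hkm,book} for matrices and
\cite{mancuso,augat} for operators.

\begin{lemma}\label{inter}
A map $f:\om\to B(\ch)^r$ on an NC domain is an NC function if and only if
\begin{equation}\label{ip}
Lx=yL\quad\Longrightarrow\quad Lf(x)=f(y)L
\qquad(x,y\in\om,\ L\in B(\ch)).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be NC and $Lx=yL$. Then
$R=\left[\begin{smallmatrix}1&L\\0&1\end{smallmatrix}\right]$ commutes with
$y\oplus x$. For a unitary $u:\ch\to\ch^{(2)}$, the choices $s=u$ and $s=Ru$
therefore give the same point $s^{-1}(y\oplus x)s$ of $\om$. Comparing the two
expressions for $f$ at this point shows that $R$ commutes with $f(y)\oplus f(x)$,
that is, $Lf(x)=f(y)L$. For the converse, if $w=s^{-1}(x\oplus y)s\in\om$, apply
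\eqref{ip} to each of the two rows of $sw=(x\oplus y)s$.
\end{proof}

For the rest of this section, $f:\om\to B(\ch)^r$ is an NC function. As in
\cite{augat}, we can now drop the identifying unitaries. If $z$ is a tuple on any
separable, infinite dimensional Hilbert space $\ck$, choose a unitary
$u:\ch\to\ck$. Write $z\in\om_k$ when $u^*zu\in\om_k$, and in that case put
$f(z)=uf(u^*zu)u^*$. By unitary invariance and \eqref{ip}, nothing depends on $u$,
and \eqref{ip} holds for bounded operators $L$ between any two such spaces.

Taking for $L$ the inclusions of the summands gives
\begin{equation}\label{sum}
f\Big(\bigoplus_n x_n\Big)=\bigoplus_n f(x_n)
\end{equation}
for every finite or infinite sequence in $\om_k$. The left side is a tuple of
bounded operators, so $f$ is bounded along every sequence in $\om_k$. Hence
\emph{$f$ is bounded on each $\om_k$}.

\begin{proposition}\label{smooth}
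Every NC function is continuously Fr\'echet differentiable.
\end{proposition}

\begin{proof}
Fix $a\in\om$ and let $A=a\oplus a\oplus\cdots$. Choose $k$ and $\rho>0$ so that
$\om_k$ contains the open balls of radius $2\rho$ about $a$ and $A$, and let $M$
bound $f$ on $\om_k$. For $\|x-a\|<\rho$, $\|h\|\le\rho$, and $t\in\C$ with
$|t|<1$, put
\[
X=X(x,h)=\begin{bmatrix}x&h&&\\&x&h&\\&&x&\ddots\\&&&\ddots\end{bmatrix},
\qquad
V_t=\begin{bmatrix}1\\t\\t^2\\\vdots\end{bmatrix}:\ch\to\ch^{(\infty)},
\]
with rows and columns numbered from $0$. Both $X$ and $x+th$ lie in $\om_k$, the
operator $V_t$ is bounded, and $V_t(x+th)=XV_t$. So $V_tf(x+th)=f(X)V_t$, and the
top row of this equation reads
\begin{equation}\label{series}
f(x+th)=\sum_{n=0}^\infty t^nf(X)_{0n},\qquad \|f(X)_{0n}\|\le M.
\end{equation}

The rest is calculus. By \eqref{series}, the directional derivative
$Df(x)[h]=\frac{d}{dt}f(x+th)|_{t=0}$ exists and equals $f(X)_{01}$. By rescaling,
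it exists for all $h$ and is homogeneous in $h$. For $|t|\le1/2$, the terms with
$n\ge2$ contribute at most $2M|t|^2$. Writing $g=th$ with $\|h\|=\rho$, we get,
for $\|x-a\|<\rho$ and $\|g\|\le\rho/2$,
\begin{equation}\label{remainder}
\|Df(x)[g]\|\le \frac{M}{\rho}\|g\|,\qquad
\|f(x+g)-f(x)-Df(x)[g]\|\le \frac{2M}{\rho^2}\|g\|^2 .
\end{equation}
In particular, $f$ is Lipschitz near $a$. Since $a$ was arbitrary, $f$ is also
Lipschitz near $A$, say with constant $C$. After shrinking $\rho$, we thus have
\begin{equation}\label{lip}
\|Df(x)[h]-Df(y)[h]\|\le\|f(X(x,h))-f(X(y,h))\|\le C\|x-y\|
\end{equation}
for $\|x-a\|,\|y-a\|<\rho$ and $\|h\|\le\rho$. Next, \eqref{remainder} gives
\[
f(x+th+tg)-f(x+th)=t\,Df(x+th)[g]+O(|t|^2).
\]
Dividing by $t$ and letting $t\to0$, we find from \eqref{lip} that
$Df(x)[h+g]-Df(x)[h]=Df(x)[g]$. So $Df(x)$ is linear. It is the Fr\'echet
derivative by \eqref{remainder}, and it is norm-continuous in $x$ by \eqref{lip}.
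\end{proof}

Applying \eqref{ip} to $x+th$ and $y+tg$ and differentiating at $t=0$ gives
\begin{equation}\label{dip}
Lx=yL,\quad Lh=gL\quad\Longrightarrow\quad L\,Df(x)[h]=Df(y)[g]\,L.
\end{equation}
As before, for a sequence $(x_n)$ in $\om_k$ and a bounded sequence $(h_n)$, it
follows that
\begin{equation}\label{dsum}
Df\Big(\bigoplus_n x_n\Big)\Big[\bigoplus_n h_n\Big]=\bigoplus_n Df(x_n)[h_n].
\end{equation}

Our second proposition reverses the implication \eqref{ip}.

\begin{proposition}\label{reflect}
Suppose that $Df(z)$ is injective for all $z\in\om$. If $x,y\in\om$ and
$L\in B(\ch)$ satisfy $Lf(x)=f(y)L$, then $Lx=yL$. In particular, $f$ is
injective.
\end{proposition}

\begin{proof}
For $z\in\om$, any operator $T$, and small $t$, we have
$f(e^{tT}ze^{-tT})=e^{tT}f(z)e^{-tT}$ by \eqref{ip}. Differentiating at $t=0$
gives
\[
Df(z)[Tz-zT]=Tf(z)-f(z)T.
\]
So every $T$ that commutes with $f(z)$ commutes with $z$. Apply this to
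$z=y\oplus x$ and $T=\left[\begin{smallmatrix}0&L\\0&0\end{smallmatrix}\right]$.
For the last assertion, take $L=1$.
\end{proof}

\section{PROOFS OF MAIN RESULTS}\label{sec:proofs}

We use the local inverse function theorem in the following form: a $C^1$ map
between open subsets of Banach spaces is open if its derivative is invertible at
every point \cite[Chapter XIV, \S1]{lang}.

\begin{proof}[Proof of Theorem \ref{inverse}]
The set $U$ of points where $Df$ is invertible contains $a$, and it is open by
Proposition \ref{smooth}. Suppose $x_n\in U$ and $x_n\to x\in\om$. After dropping
finitely many terms, all $x_n$ lie in one $\om_k$. By hypothesis,
$Df(\bigoplus_n x_n)$ is bounded below by some $c>0$. Using \eqref{dsum} in
directions with one nonzero summand, we get $\|Df(x_n)^{-1}\|\le1/c$ for all $n$.
For large $n$ we have $\|Df(x)-Df(x_n)\|<c$, so $Df(x)$ is invertible by the
Neumann series. Thus $U$ is closed in $\om$, and $U=\om$ by connectedness.

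Consequently $f$ is open, and
$f(\om_k)\subset f(\inte\om_{k+1})\subset\inte f(\om_{k+1})$. We saw that the sets
$f(\om_k)$ are bounded. They are unitarily invariant by \eqref{ip} and closed under
countable direct sums by \eqref{sum}. So $f(\om)$ is an NC domain with exhaustion
$(f(\om_k))$.

Finally, Proposition \ref{reflect} says that $f^{-1}$ exists and satisfies
\eqref{ip}. By Lemma \ref{inter}, it is an NC function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{implicit}]
Write $x=(y,w)\in B(\ch)^{d-r}\times B(\ch)^r$. The NC function
$F(y,w)=(y,f(y,w))$ has derivative
\[
DF(x)=\begin{bmatrix}1&0\\ D_yf(x)&1\end{bmatrix}
\begin{bmatrix}1&0\\0&\Psi(x)\end{bmatrix},
\]
where $D_yf$ is the partial derivative in $y$. The first factor is invertible, so
$DF(x)$ is bounded below, or invertible, exactly when $\Psi(x)$ is. Hence Theorem
\ref{inverse} applies to $F$, and $(F(\om_k))$ is an exhaustion of $F(\om)$. The
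slices $V_k=\{y:(y,0)\in F(\om_k)\}$ inherit each property in Definition
\ref{ncd}, and their union is $V$. Define $\phi$ on $V$ by
$F^{-1}(y,0)=(y,\phi(y))$. Its graph is $f^{-1}(0)$, and it satisfies \eqref{ip}
because $F^{-1}$ does.
\end{proof}

It remains to prove the supplement. We need the following form of Voiculescu's
theorem \cite{voiculescu}; see also \cite[Section II.5]{davidson}. Applying it to
continuous functions of operators is an idea that goes back to Hadwin
\cite{hadwin}.

\begin{theorem}[Voiculescu]\label{voic}
Let $\ck$ and $\cl$ be separable Hilbert spaces, let $\mathcal A\subset B(\ck)$ be
a separable $C^*$-algebra containing $1$, and let $\pi:\mathcal A\to B(\cl)$ be a
unital $*$-representation that vanishes on the compact operators in $\mathcal A$.
Then there are unitaries $u_j:\ck\to\ck\oplus\cl$ such that
$u_jbu_j^*\to b\oplus\pi(b)$ in norm for every $b\in\mathcal A$.
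\end{theorem}

\begin{proof}[Proof of Theorem \ref{below}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{reflect}.

Assume (i), and let $Df(x)[h]=0$. We may take $h$ so small that \eqref{series}
applies and $w=\left[\begin{smallmatrix}x&h\\0&x\end{smallmatrix}\right]\in\om$.
The inclusion $J$ of the first two summands satisfies $Jw=XJ$, so
$f(w)_{01}=f(X)_{01}=0$. The relations
$\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]x
=w\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$ and
$[\,0\ \ 1\,]w=x[\,0\ \ 1\,]$ determine the other three entries of $f(w)$, and give
$f(w)=f(x)\oplus f(x)=f(x\oplus x)$. Thus $h=0$, which proves (ii).

Now assume (ii), and suppose that $Df(x)[h_n]\to0$ with $\|h_n\|=1$. Put
\[
Y=x\oplus x\oplus\cdots,\qquad H=\bigoplus_n h_n,\qquad
G=Df(Y)[H]=\bigoplus_n Df(x)[h_n].
\]
The coordinates of these tuples generate a separable unital $C^*$-algebra
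$\mathcal A$ of block diagonal operators. Let $\mathcal J$ be the closed ideal of
those elements whose blocks tend to $0$ in norm. It contains the compact operators
in $\mathcal A$ and the coordinates of $G$, but not all the coordinates of $H$.
Representing $\mathcal A/\mathcal J$ faithfully on a separable space $\cl$, we
obtain $\pi$ as in Theorem \ref{voic} with $\pi(G)=0$ and $\pi(H)\ne0$.

Let $u_j$ be the resulting unitaries, and put $Z=Y\oplus\pi(Y)$. Since
$u_j^*Zu_j\to Y$ and $\om$ is open and unitarily invariant, $Z\in\om$. By
\eqref{dip} and the continuity of $Df$,
\[
Df(Z)[H\oplus\pi(H)]=\lim_j Df(u_jYu_j^*)[u_jHu_j^*]=\lim_j u_jGu_j^*=G\oplus0.
\]
Let $E=0\oplus\pi(H)$, and let $P$ be the projection onto $\cl$, which commutes
with $Z$. Applying \eqref{dip} to $P(H\oplus\pi(H))=EP$ and to $(1-P)\,0=E(1-P)$
gives
\[
Df(Z)[E]\,P=P(G\oplus0)=0,\qquad Df(Z)[E]\,(1-P)=0.
\]
So $Df(Z)[E]=0$ with $E\ne0$, contrary to (ii). This proves (iii).
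\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{below}, $Df$ is bounded below at every point. So it has the NC
bounded below property, and it is invertible wherever it is surjective. Theorem
\ref{inverse} now applies.
\end{proof}

\end{document}
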